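\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent{\bf Proof}\hspace{.1in}}{\hspace*{\fill}$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1}\hspace{.1in}}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\inu}{\in_u}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cp}{\mathcal P}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\frag}{\mathrm{frag}}
\newcommand{\Frag}{\mathrm{Frag}}
\newcommand{\aut}{\mathrm{aut}}

\title{Connectivity for random graphs\\ on a surface of growing genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

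\begin{document}
\maketitle

\begin{abstract}
Let $R_n$ be chosen uniformly from the graphs on $\{1,\ldots,n\}$ which embed in a surface of Euler genus $g=g(n)$. McDiarmid and Saller showed that the threshold for $R_n$ to be connected with high probability lies between about $n/\log n$ and about $n$. Here we close this gap: $R_n$ is connected with high probability if and only if $g/n\to\infty$. We also show that the sphere is asymptotically the least connected surface, and that when $g=o(n)$ the probability of being connected has the planar limit $0.963\ldots$. For $g=o(n)$ the number of graphs is $\gamma^{n+o(n)}g^g\,n!$, where $\gamma$ is the planar growth constant. Thus the growth constant is $\gamma$ exactly when $g=o(n/\log n)$. The proofs build on the double counting of bridges used for bridge-addable classes.
\end{abstract}

\section{Introduction}\label{sec.intro}

The \emph{Euler genus} of a surface is $2k$ for the sphere with $k$ handles, and $k$ for the sphere with $k$ crosscaps. For an integer $h\geq0$, let $\ce^h$ be the class of graphs which embed in some surface of Euler genus at most $h$. Define $\mathcal{OE}^h$ and $\mathcal{NE}^h$ similarly, using only orientable or only non-orientable surfaces, and take $\mathcal{NE}^0$ to be the class $\cp$ of planar graphs. Throughout, $\ca^h$ stands for any one of these three classes. In particular, the graphs embeddable in any given surface form such a class.

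Below we recall what is known about the connectedness of random graphs from these classes, and then state our results. These follow from two theorems on class sizes, given in Section~\ref{sec.ratios}. The non-asymptotic proofs are in Section~\ref{sec.nonasymp} and the asymptotic ones in Section~\ref{sec.asymp}.

\medskip
\noindent{\em Background results for a fixed surface}

Graphs are simple and labelled unless we say otherwise. Given a class $\cb$, we write $\cb_n$ for its members with vertex set $[n]=\{1,\ldots,n\}$. A graph $G$ has $v(G)$ vertices, $e(G)$ edges, $\kappa(G)$ components, $\ell(G)$ leaves and $\aut(G)$ automorphisms. Its \emph{fragment} $\Frag(G)$ is the unlabelled graph obtained by discarding a largest component, and $\frag(G)$ is the order of the fragment.

Let $q_n$ be the number of connected graphs in $\cp_n$. Gim\'enez and Noy~\cite{gn} proved that
\begin{equation}\label{eqn.gn}
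|\cp_n|\sim c\,n^{-7/2}\gamma^n n! \quad\mbox{and}\quad q_n\sim c'\,n^{-7/2}\gamma^n n!
\end{equation}
for positive constants $c,c'$, where $\gamma\approx27.2269$. Put
\[
\rho=1/\gamma \quad\mbox{and}\quad \alpha=\sum_{n\geq1}q_n\rho^n/n!\approx0.03744 .
\]
A uniform random planar graph is connected with probability tending to $e^{-\alpha}\approx0.963$, and has about $\mu n$ edges, where $\mu\approx2.21326$~\cite{gn}. Its fragment converges to the \emph{Boltzmann Poisson random planar graph} $BP$, see~\cite{mc09}. This takes each unlabelled planar graph $H$, including the empty graph, with probability
\[
\pr(BP=H)=e^{-\alpha}\rho^{v(H)}/\aut(H).
\]
On any other fixed surface the growth constant is still $\gamma$~\cite{mc08}, and the limiting probability of being connected is still $e^{-\alpha}$~\cite{cfgmn}.

\medskip
\noindent{\em Background results for growing genus}

A \emph{genus function} $g=g(n)$ is any function from the positive integers to the non-negative integers. We abbreviate $\ca^{g(n)}_n$ to $\ca^g_n$, and write $R_n\inu\ca^g$ when $R_n$ is uniform on this set. We write \emph{whp} for `with probability tending to 1 as $n\to\infty$'.

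A class is \emph{bridge-addable} if it is closed under adding an edge between two components. Each $\ca^h$ has this property. Hence, whatever $g$ may be, $R_n$ is connected with probability at least $e^{-1}$~\cite{msw}, and asymptotically at least $e^{-1/2}$~\cite{amr,kp}. Also $\E[\frag(R_n)]<2$~\cite{mc12}.

McDiarmid and Saller~\cite{ms1,ms2} set out to find how fast $g$ can grow before planar behaviour is lost. In~\cite{ms1} they showed that $(|\ca^g_n|/n!)^{1/n}$ tends to $\gamma$ if $g=o(n/\log^3n)$, and that it is bounded if and only if $g=O(n/\log n)$. Theorems 1 and 2 of~\cite{ms2} give the following for $R_n\inu\ca^g$.
\begin{enumerate}
\item[(i)] For every $g$, whp $\Frag(R_n)$ is planar.
\item[(ii)] If $g=o(n/\log^3n)$ then $\limsup\pr(R_n\mbox{ is connected})\leq e^{-\alpha}$.
\item[(iii)] If $g=O(n/\log n)$ is non-decreasing then $\liminf\pr(R_n\mbox{ is connected})<1$.
\item[(iv)] If $g/n\to\infty$ then whp $R_n$ is connected.
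\end{enumerate}
They left open where the connectivity threshold lies between (iii) and (iv), and asked whether $\liminf$ can be replaced by $\limsup$ in (iii). They also showed that, for each of our three classes, convergence to $e^{-\alpha}$ in (ii) would follow from a conjecture in~\cite{ms1}. We know of no later improvement on these results.

\medskip
\noindent{\em New results for growing genus}

Our first theorem locates the threshold and answers the question about (iii). No monotonicity is needed.

\begin{theorem}\label{thm.threshold}
There is a constant $c$ such that, for every genus function $g$ and every $n\geq4$, the random graph $R_n\inu\ca^g$ satisfies
\[
\pr(R_n\mbox{ is disconnected})\geq\exp\left(-c\,(1+g/n)^2\right).
\]
Thus $R_n$ is connected whp if and only if $g/n\to\infty$.
\end{theorem}

In the other direction, we replace the general lower bound $e^{-1/2}$ by the best possible constant. Here $\Po(\alpha)$ is a Poisson random variable with mean $\alpha$.

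\begin{theorem}\label{thm.least}
Let $g$ be any genus function and let $R_n\inu\ca^g$. For each $t\geq0$,
\[
\limsup_{n\to\infty}\pr(\kappa(R_n)\geq1+t)\leq\pr(\Po(\alpha)\geq t).
\]
In particular $\liminf_{n\to\infty}\pr(R_n\mbox{ is connected})\geq e^{-\alpha}$.
\end{theorem}

These bounds are attained throughout the sublinear range.

\begin{theorem}\label{thm.sublinear}
Let $g=o(n)$ and let $R_n\inu\ca^g$. Then $\Frag(R_n)$ converges in total variation to $BP$, and so $\pr(R_n\mbox{ is connected})\to e^{-\alpha}$. Also $e(R_n)/n\to\mu$ and $\ell(R_n)/n\to\rho$ in probability.
\end{theorem}

The growth constant changes earlier, at $n/\log n$, but only through a factor $g^g$. (We take $0^0=1$.)

\begin{theorem}\label{thm.gc}
If $g=o(n)$ then
\[
|\ca^g_n|=\gamma^{n+o(n)}\,g^g\,n!\,.
\]
For an arbitrary genus function, $(|\ca^g_n|/n!)^{1/n}$ has a finite limit if and only if $(g\log n)/n$ has a finite limit $\beta$, and then the first limit is $e^{\beta}\gamma$.
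\end{theorem}

\section{Weights and growth ratios}\label{sec.ratios}

We use the following standard properties of $\ca^h$, see~\cite{mt,mc08}. It is bridge-addable, closed under taking minors, and closed under adding a planar component. Each graph in $\ca^h_n$ has at most $3(n+h)$ edges. Let $\cc^h$ be the class of connected graphs in $\ca^h$.

Given $\lambda>0$, give a graph $G$ the weight $\tau(G)=\lambda^{e(G)}$, and write $\tau(\cb)$ for the total weight of a finite set $\cb$ of graphs. Our starting point is the comparison in~\cite{msw,mc12} between the number of ways to add a bridge and the number of ways to delete one. We need three results from~\cite{mc12}: the first two below come from Theorem 2.1 (with its proof) and Theorem 2.2 there, and the third is Lemma 3.4.

\begin{lemma}\label{lem.bridge}
Let $\cb$ be a non-empty bridge-addable set of graphs on $[n]$, and let $\cb^{(k)}$ consist of its members with $k$ components.
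\begin{enumerate}
\item[(a)] For each $k\geq1$ we have $\tau(\cb^{(k)})\leq\tau(\cb^{(1)})/(\lambda^{k-1}(k-1)!)$. Hence $\tau(\cb)\leq e^{1/\lambda}\tau(\cb^{(1)})$.
\item[(b)] If $R$ is uniform on $\cb$ then $\E[\frag(R)]<2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem.poisson}
Let $a>0$, and let the random variable $X$ take values in $\{0,1,\ldots\}$. If $(i+1)\pr(X=i+1)\leq a\,\pr(X=i)$ for all $i\geq0$, then $\pr(X\geq t)\leq\pr(\Po(a)\geq t)$ for all $t$.
\end{lemma}

We also need the weighted form of~(\ref{eqn.gn}) from~\cite{gn}. There are an open interval $I\subseteq[\frac12,2]$ containing 1 and a positive analytic function $\gamma(\lambda)$ on $I$, with $\gamma(1)=\gamma$ and $\gamma'(1)/\gamma=\mu$, such that for each $\lambda\in I$
\begin{equation}\label{eqn.gnw}
\tau(\cp_n)=\Theta\left(n^{-7/2}\gamma(\lambda)^n\,n!\right).
\end{equation}
Our first general result extends the exponential part of this estimate.

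\begin{theorem}\label{thm.count}
Let $\lambda\in I$ and $\eps>0$. There exist $\delta>0$ and $n_0$ such that, whenever $n\geq n_0$ and $h\leq\delta n$,
\begin{equation}\label{eqn.upper}
\tau(\ca^h_n)\leq e^{\eps n}\gamma(\lambda)^n\,h^h\,n!
\end{equation}
and
\begin{equation}\label{eqn.lower}
|\ca^h_n|\geq e^{-\eps n}\gamma^n\,h^h\,n!\,.
\end{equation}
\end{theorem}

The second concerns the effect of one more vertex while the surface is held fixed. For $\cb=\ca^h$ or $\cb=\cc^h$, and $n\geq2$, let
\[
r_n=r_n(\cb)=n\,|\cb_{n-1}|/|\cb_n| .
\]

\begin{theorem}\label{thm.ratio}
Let $\cb$ be $\ca^h$ or $\cc^h$. There is an absolute constant $c$ such that, for all $h\geq0$ and $n\geq4$,
\begin{enumerate}
\item[(a)] $r_n\leq\rho+c\sqrt{(\log n)/n}$, and
\item[(b)] $r_n\geq\exp(-c\,(1+h/n)^2)$.
\end{enumerate}
Further,
\begin{enumerate}
\item[(c)] for each $\eps>0$ there exist $\delta>0$ and $n_0$ such that $|r_n-\rho|\leq\eps$ whenever $n\geq n_0$ and $h\leq\delta n$.
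\end{enumerate}
\end{theorem}

Part (a) gives $|\ca^h_{n+1}|\geq(\gamma-o(1))\,n\,|\ca^h_n|$ uniformly over all surfaces. In~\cite{ms1} this was proved with 2 in place of $\gamma-o(1)$. The constant $\gamma$ is best possible, by part (c).

\section{Proofs for non-asymptotic results}\label{sec.nonasymp}

Here we prove parts (a) and (b) of Theorem~\ref{thm.ratio}, and deduce Theorem~\ref{thm.threshold}. Let $\cb$ be $\ca^h$ or $\cc^h$, and write $b_n=|\cb_n|$.

The first lemma counts pendant edges and pairs of them, and shows that $r_n$ can increase only slowly. Using the Cauchy--Schwarz inequality in this way goes back to Kesten's ratio limit theorem for self-avoiding walks~\cite{kesten}.

\begin{lemma}\label{lem.slow}
If $n\geq3$ and $R$ is uniform on $\cb_n$, then
\begin{equation}\label{eqn.leaves}
\E[\ell(R)]=(n-1)r_n \quad\mbox{and}\quad \E[\ell(R)(\ell(R)-1)]\leq(n-1)^2r_nr_{n-1}.
\end{equation}
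Consequently $r_n\leq r_m+(n-m)/m$ whenever $2\leq m\leq n$.
\end{lemma}

\begin{proof}
To specify a graph in $\cb_n$ with a marked leaf, we choose the leaf, any graph in $\cb$ on the other vertices, and the neighbour of the leaf. This gives $n(n-1)b_{n-1}$ choices, and proves the equality.

Now mark an ordered pair of distinct leaves. Removing both leaves a graph in $\cb$. The two leaves are either adjacent, or each has one of the other $n-2$ vertices as its neighbour. So the number of choices is at most
\[
n(n-1)\,b_{n-2}\left((n-2)^2+1\right)\leq(n-1)^2r_nr_{n-1}\,b_n .
\]
This proves~(\ref{eqn.leaves}). Since $(\E[\ell(R)])^2\leq\E[\ell(R)^2]$, we obtain
\[
(n-1)^2r_n^2\leq(n-1)^2r_nr_{n-1}+(n-1)r_n .
\]
Thus $r_n\leq r_{n-1}+1/(n-1)$, and the last claim follows by summing.
\end{proof}

\begin{proofof}{Theorem~\ref{thm.ratio}(a)}
Let $1\leq k\leq n-1$. Choose a $k$-subset of $[n]$, a connected planar graph on it, a graph in $\cb$ on the remaining vertices, and an edge $e$ between the two. We obtain a graph $G\in\cb_n$ in which $e$ is a bridge. The pair $(G,e)$ arises at most twice, once for each end of $e$, and $G$ has at most $n-1$ bridges. Hence
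\[
\binom nk q_k\,b_{n-k}\,k(n-k)\leq2(n-1)\,b_n .
\]
As $k(n-k)\geq n-1$, this and~(\ref{eqn.gn}) give
\[
r_nr_{n-1}\cdots r_{n-k+1}\leq2\,k!/q_k\leq c_0\,k^{7/2}\rho^k
\]
for an absolute constant $c_0$. Some factor on the left is at most the $k$th root of the right side. So for $k\leq n/2$, Lemma~\ref{lem.slow} yields
\[
r_n\leq\rho\,(c_0k^{7/2})^{1/k}+2k/n .
\]
For large $n$, take $k=\lceil\sqrt{n\log n}\,\rceil$. The remaining values of $n$ are covered by increasing $c$, since $r_n\leq n/(n-1)$ by~(\ref{eqn.leaves}).
\end{proofof}

For part (b) we must remove a vertex in many ways, each of which can be undone cheaply. We merge two vertices of small degree which are close together in the surface. This idea, and the use of a spanning tree to find the pairs, are adapted from the bounded ratio lemma of Budzinski and Louf~\cite{bl} for triangulations. Since we count graphs and not maps, the change must be reversible without knowing the embedding. We achieve this by confining it to the neighbourhood of the merged vertex.

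\begin{lemma}\label{lem.merge}
Let $n\geq4$, let $t=\lceil3(1+h/n)\rceil$, and let $G\in\cc^h_n$. There are at least $n/4$ ordered pairs $(u,v)$ of distinct vertices with the following property. For some graph $G'\in\cc^h$ on $[n]\setminus\{v\}$, the vertex $u$ has degree at most $24t$ in $G'$, and each edge which is in just one of $G$ and $G'$ has both ends in
\[
U=N_{G'}(u)\cup\{u,v\}.
\]
\end{lemma}

\begin{proof}
Embed $G$ in a surface $S$ which is allowed in the definition of $\ca^h$. Call a vertex \emph{light} if its degree is at most $4t$. Since $e(G)\leq tn$, more than $n/2$ vertices are light.

Let $T$ be a spanning tree of $G$. A thin regular neighbourhood of $T$ in $S$ is a disc. Its boundary is a simple closed curve which avoids $T$ and crosses each other edge twice, once near each end. At each light vertex choose a corner between consecutive edges, and push the curve into this corner until it touches the vertex. This creates no new crossings. We now have a simple closed curve which passes through each light vertex once, contains no other vertex, and has at most $2tn$ crossings with edges.

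Orient the curve. The light vertices cut it into more than $n/2$ arcs, and fewer than $n/4$ of these have more than $8t$ crossings. So at least $n/4$ arcs have at most $8t$ crossings, and they have distinct initial vertices. Let $\sigma$ be such an arc, running from $u$ to $v$, and let $F$ be the set of edges which it crosses.

Form $G'$ from $G$ by deleting $v$ and the edges in $F$, and then joining $u$ to each vertex outside $\{u,v\}$ which, in $G$, is adjacent to $u$ or $v$ or is an end of an edge in $F$. The degree of $u$ is now at most $4t+4t+16t=24t$. Every edge added or removed has both ends in $U$.

To embed $G'$, contract $\sigma$ to a point and call this point $u$. As $\sigma$ is a simple arc, the resulting surface is homeomorphic to $S$. Each edge in $F$ is cut into pieces, of which the first and last join its ends to $u$ and any others are loops at $u$. Discarding loops and repeated edges leaves a drawing of $G'$ without crossings. Finally, each path in $G$ becomes a walk in $G'$, so $G'$ is connected.
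\end{proof}

\begin{proofof}{Theorem~\ref{thm.ratio}(b)}
Count the triples $(G,u,v)$ supplied by Lemma~\ref{lem.merge}, fixing one graph $G'$ for each. There are at least $(n/4)|\cc^h_n|$ triples. On the other hand, $u$, $v$ and $G'$ determine the set $U$, which has at most $24t+2$ elements, and $G$ is then determined by its subgraph induced on $U$. Therefore
\[
\frac n4\,|\cc^h_n|\leq n(n-1)\,|\cc^h_{n-1}|\;2^{\binom{24t+2}{2}},
\]
and so $r_n(\cc^h)\geq2^{-2-\binom{24t+2}{2}}$. By Lemma~\ref{lem.bridge}(a) with $\lambda=1$, we have $r_n(\ca^h)\geq r_n(\cc^h)/e$. The result follows for both classes.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm.threshold}}
Let $h=g(n)$ and $r=r_n(\cc^h)$. The set $\ca^h_n$ contains $n|\cc^h_{n-1}|=r|\cc^h_n|$ graphs which consist of an isolated vertex and one other component. Hence
\[
\pr(R_n\mbox{ is disconnected})\geq\frac r{1+r},
\]
and the stated inequality follows from Theorem~\ref{thm.ratio}(b), with a larger constant $c$. If $g/n$ does not tend to infinity, then this lower bound stays away from 0 along a subsequence. If $g/n\to\infty$, then $R_n$ is connected whp by result (iv) of McDiarmid and Saller.
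\end{proofof}

\section{Proofs of asymptotic results}\label{sec.asymp}

We first prove Theorems~\ref{thm.count} and~\ref{thm.gc}, then finish Theorem~\ref{thm.ratio}, and lastly return to random graphs.

\subsection{Proofs of Theorems~\ref{thm.count} and~\ref{thm.gc}}

Here is the plan for the upper bound. We split vertices to make the degrees bounded, and then delete a small proportion of the edges to leave small planar pieces. Reducing to planar graphs is also the route taken in~\cite{mc08,ms1}. The danger is that recording each deleted edge separately costs a power of $n$. Instead we record, up to isomorphism, the multigraph which these edges form on the pieces. If there are $k$ pieces, then matching them to the vertices of this multigraph costs $k!$. This cost is cancelled by the factor $1/(k-1)!$ in Lemma~\ref{lem.bridge}(a).

We start by counting the multigraphs, in which loops are allowed. Bounds of this type are known, see~\cite{ms1}. We give a short proof using a tree-cotree decomposition~\cite{eppstein}.

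\begin{lemma}\label{lem.multi}
Up to isomorphism, there are at most $64^f(2h)^h$ connected multigraphs with $f$ edges which embed in a surface of Euler genus at most $h$.
\end{lemma}

\begin{proof}
Take a cellular embedding of such a multigraph, of Euler genus $j\leq h$. Choose a spanning tree $T$. The edges outside $T$ form a connected spanning subgraph of the dual, so we may choose a set $Y$ of them which forms a spanning tree of the dual. Let $X$ be the set of remaining edges. By Euler's formula $|X|=j$. The embedded graph $T\cup X$ has a single face, which is a disc.

Walk once around $T$. Record a word of length $2f$ in four letters, which stand for the first passage along a tree edge, the second passage along a tree edge, an end of an edge in $X$, and an end of an edge in $Y$. There are at most $16^f$ words. The word determines $j$, and the plane tree $T$ with the ends of the other edges attached to it.

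Next record how the $2j$ ends of edges in $X$ are paired, and which of these edges are twisted. The number of choices is $(2j)!/j!\leq(2h)^h$. We now know the boundary walk of the face of $T\cup X$, and hence the cyclic order of the ends of the edges in $Y$ around this face. These edges are disjoint chords of a disc, so their pairing is non-crossing, and there are at most $4^f$ choices for it. The multigraph is now determined.
\end{proof}

We use two published results on deleting vertices. In each, $c_1$ is an absolute constant.
\begin{itemize}
\item (Djidjev and Venkatesan~\cite{dv}.) An $N$-vertex graph which embeds in an orientable or non-orientable surface of Euler genus at most $h$ can be made planar by deleting at most $c_1\sqrt{hN}$ vertices.
\item (Lipton and Tarjan~\cite{lt}.) For each $t\geq1$, a planar graph with at most $N$ vertices has a set of at most $c_1N/\sqrt t$ vertices whose deletion leaves only components of order at most $t$.
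\end{itemize}
Let $\cd(N,h,\Delta)$ be the set of graphs in $\cc^h_N$ with maximum degree at most $\Delta$.

\begin{lemma}\label{lem.bounded}
Let $\lambda\in I$, $\Delta\geq1$ and $\eta>0$. There exist $\delta>0$ and $N_0$ such that, whenever $N\geq N_0$ and $h\leq\delta N$,
\[
\tau(\cd(N,h,\Delta))\leq e^{\eta N}\gamma(\lambda)^N\,h^h\,N!\,.
\]
\end{lemma}

\begin{proof}
Choose an integer $t$ so large that
\[
2c_1\Delta\,t^{-1/2}\log(128t^2)\leq\eta/2,
\]
and let $\delta=\min\{1/t,\eta/4\}$. Put $f_0=2c_1\Delta\,t^{-1/2}N$.

Let $G\in\cd(N,h,\Delta)$. Apply the two results above in turn, and let $F$ be the set of edges which meet a vertex deleted in either step. Then $f=|F|\leq f_0$, and $P=G\setminus F$ is a planar graph on $[N]$ whose components each have at most $t$ vertices. Let $k=\kappa(P)$, and note that $k\leq f+1$ since $G$ is connected.

Contract each component of $P$ to a vertex, keeping all the edges of $F$. This gives a connected multigraph $Q$ with $k$ vertices and $f$ edges, which embeds in the same surface as $G$. Fix a representative of each isomorphism class of multigraphs. Then $G$ is determined by:
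\begin{itemize}
\item the graph $P$;
\item the representative of $Q$, with at most $64^f(2h)^h$ choices by Lemma~\ref{lem.multi};
\item a bijection from its vertices to the components of $P$, with $k!$ choices;
\item for each of the $2f$ ends of its edges, a vertex in the corresponding component, with at most $t^{2f}$ choices in all.
\end{itemize}
Also $\tau(G)=\lambda^f\tau(P)$. Since $\cp_N$ is bridge-addable, Lemma~\ref{lem.bridge}(a) gives
\[
\lambda^f\,k!\;\tau(\cp_N^{(k)})\leq k\,\lambda^{f-k+1}\,\tau(\cp_N)\leq k\,2^f\,\tau(\cp_N).
\]
Summing over $f\leq f_0$ and $k\leq f+1$, we find
\[
\tau(\cd(N,h,\Delta))\leq(f_0+1)^3\,(128t^2)^{f_0}\,2^h\,h^h\,\tau(\cp_N).
\]
Here $(128t^2)^{f_0}\leq e^{\eta N/2}$ and $2^h\leq e^{\eta N/4}$. The lemma now follows from~(\ref{eqn.gnw}).
\end{proof}

\begin{proofof}{Theorem~\ref{thm.count}}
We begin with~(\ref{eqn.upper}). Let $\eta=\eps/4$. Choose an integer $D\geq12$ so large that, for all large $n$,
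\begin{equation}\label{eqn.D}
\sum_{0\leq j\leq12n/D}(2\gamma(\lambda))^j\binom{7n}{j}^2\leq e^{\eta n}.
\end{equation}
Take $\delta\leq1$ from Lemma~\ref{lem.bounded} with $\Delta=D+2$. Let $n$ be large and $h\leq\delta n$.

Consider $G\in\cc^h_n$, so that $e(G)\leq6n$, and fix an embedding of $G$. At a vertex of degree $d$, divide the cyclic order of the edges into $\lceil d/D\rceil$ intervals of at most $D$ edges. Replace the vertex by a path with one vertex for each interval, in order, drawn inside a small disc. Doing this at every vertex gives a connected graph $G_1$ in the same surface, with maximum degree at most $D+2$. It has $j$ more vertices and $j$ more edges than $G$, where
\[
j\leq2e(G)/D\leq12n/D\leq n .
\]

Give the first vertex of each path the original label, and give the other vertices the labels $n+1,\ldots,n+j$ in any order. Let $J$ be the set of path edges. We obtain $j!$ distinct pairs $(G_1,J)$, and each determines $G$ by contracting $J$. Also $\tau(G)\leq2^j\tau(G_1)$, and $G_1$ has at most $7n$ edges. Hence, by Lemma~\ref{lem.bounded} and~(\ref{eqn.D}),
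\begin{eqnarray*}
\tau(\cc^h_n)&\leq&\sum_{j\leq12n/D}\frac{2^j}{j!}\binom{7n}{j}\,\tau(\cd(n+j,h,D+2))\\
&\leq&e^{2\eta n}\gamma(\lambda)^n\,h^h\,n!\sum_{j\leq12n/D}(2\gamma(\lambda))^j\binom{7n}{j}\binom{n+j}{j}\\
&\leq&e^{3\eta n}\gamma(\lambda)^n\,h^h\,n!\,.
\end{eqnarray*}
By Lemma~\ref{lem.bridge}(a) we have $\tau(\ca^h_n)\leq e^2\tau(\cc^h_n)$, and~(\ref{eqn.upper}) follows.

Now consider~(\ref{eqn.lower}). For $h=0$ it follows from~(\ref{eqn.gn}), so let $h\geq1$ and put $k=2h+2$. Every connected graph with $k$ vertices and $k-1+h$ edges is in $\ca^h$. Indeed, such a graph contains a cycle, so it has both orientable and non-orientable cellular embeddings. Each has at least one face, and so has Euler genus at most $h$.

We may construct such a graph on $[k]$ by choosing a Hamilton path and then $h$ of the other $\binom{k-1}{2}\geq2h^2$ pairs. Each graph is constructed at most $2^{k-1+h}$ times. Thus the number of these graphs is at least
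\[
\frac{k!}{2}\binom{2h^2}{h}\,2^{-(3h+1)}\geq k!\,h^h\,4^{-h-1}.
\]
If $k<n/2$, place one of them on a $k$-subset of $[n]$, and place a connected planar graph on the other vertices. The resulting graphs are distinct members of $\ca^h_n$, so
\[
|\ca^h_n|\geq n!\;h^h\,4^{-h-1}\,\frac{q_{n-k}}{(n-k)!}\,.
\]
By~(\ref{eqn.gn}), this gives~(\ref{eqn.lower}) when $\delta$ is small enough and $n$ is large.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm.gc}}
The first statement is Theorem~\ref{thm.count} with $\lambda=1$. For the second, consider a subsequence along which $(g\log n)/n\to\beta\in[0,\infty]$. If $\beta$ is finite, then $g=o(n)$ and $g\log g=\beta n+o(n)$ along it, so $(|\ca^g_n|/n!)^{1/n}\to e^{\beta}\gamma$. If $\beta=\infty$, then $(|\ca^g_n|/n!)^{1/n}\to\infty$ by the finite case, since $\ca^h$ increases with $h$. The result follows.
\end{proofof}

\subsection{Proof of Theorem~\ref{thm.ratio}(c)}

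Part (a) gives the upper bound, so we need only the lower bound. We may assume that $\eps<\rho$. Put $\xi=\eps/2$, and choose $\eta>0$ with
\begin{equation}\label{eqn.eta}
3\eta<\xi\log\frac{\rho}{\rho-\xi}\,.
\end{equation}
Take $\delta$ from Theorem~\ref{thm.count}, with $\lambda=1$ and with $\eta$ in place of $\eps$. Let $h\leq\delta n$, let $m=\lfloor\xi n\rfloor$, and write $u_i=|\cb_i|/i!$, so that $r_i=u_{i-1}/u_i$.

Suppose that $r_n<\rho-2\xi$. By Lemma~\ref{lem.slow}, $r_i<\rho-\xi$ for $n<i\leq n+m$. Hence
\[
u_{n+m}/u_n\geq(\rho-\xi)^{-m}.
\]
Now apply Theorem~\ref{thm.count} at $n$ and at $n+m$, with the same value of $h$. The factors $h^h$ cancel. Using also $|\ca^h_n|\leq e\,|\cc^h_n|$, we obtain for large $n$
\[
u_{n+m}/u_n\leq e^{1+3\eta n}\rho^{-m}.
\]
By~(\ref{eqn.eta}), these two bounds are incompatible once $n$ exceeds a value which depends only on $\eps$. This completes the proof of Theorem~\ref{thm.ratio}.

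\subsection{Proofs of Theorems~\ref{thm.least} and~\ref{thm.sublinear}}

The passage from growth ratios to fragments follows the pattern of~\cite{mc09}. Let $R_n\inu\ca^g$ and fix a positive integer $M$. Let $B_M$ be the event that $\Frag(R_n)$ is planar and has at most $M$ vertices. By Lemma~\ref{lem.bridge}(b), Markov's inequality and result (i) of McDiarmid and Saller,
\begin{equation}\label{eqn.tight}
\pr(B_M)\geq1-2/M-o(1).
\end{equation}
Let $n>2M$ and $h=g(n)$. Write $\pi_n$ for the probability that $R_n$ is connected. For $0\leq k\leq M$ let
\[
w_k=\frac{|\cc^h_{n-k}|/(n-k)!}{|\cc^h_n|/n!}=\prod_{j=0}^{k-1}r_{n-j}(\cc^h).
\]
Let $H$ be an unlabelled planar graph with $k\leq M$ vertices. A graph in $\ca^h_n$ with fragment $H$ consists of a copy of $H$ on a $k$-subset of $[n]$, together with an arbitrary graph from $\cc^h$ on the other vertices. Therefore
\begin{equation}\label{eqn.frag}
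\pr(\Frag(R_n)=H)=\pi_n\,w_k/\aut(H).
\end{equation}

\begin{proofof}{Theorem~\ref{thm.least}}
Let $p_{k,i}$ be the number of planar graphs on $[k]$ with $i$ components, where $p_{0,0}=1$. Put
\[
W_i=\sum_{k=0}^{M}w_k\,p_{k,i}/k!\,.
\]
By~(\ref{eqn.frag}), the probability that $B_M$ holds and $\kappa(R_n)=1+i$ is $\pi_nW_i$. Marking one component of a planar graph shows that
\[
(i+1)\,\frac{p_{k,i+1}}{k!}=\sum_{l=1}^{k}\frac{q_l}{l!}\cdot\frac{p_{k-l,i}}{(k-l)!}\,.
\]
Let $\eta>0$. By Theorem~\ref{thm.ratio}(a), for large $n$ we have $w_k\leq(1+\eta)\rho^l\,w_{k-l}$ whenever $1\leq l\leq k\leq M$. It follows that
\[
(i+1)W_{i+1}\leq(1+\eta)\,\alpha\,W_i \quad\mbox{for all } i\geq0 .
\]
So Lemma~\ref{lem.poisson} applies to $\kappa(R_n)-1$ conditioned on $B_M$. With~(\ref{eqn.tight}) this gives
\[
\pr(\kappa(R_n)\geq1+t)\leq\pr(\Po((1+\eta)\alpha)\geq t)+2/M+o(1).
\]
Let $n\to\infty$, and then let $\eta\to0$ and $M\to\infty$.
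\end{proofof}

\begin{proofof}{Theorem~\ref{thm.sublinear}}
Since $g=o(n)$, Theorem~\ref{thm.ratio}(c) shows that $w_k\to\rho^k$ for each fixed $k$. Let $\Sigma_M$ be the sum of $\rho^{v(H)}/\aut(H)$ over the unlabelled planar graphs $H$ with at most $M$ vertices. By~(\ref{eqn.tight}) and~(\ref{eqn.frag}),
\[
1-2/M-o(1)\leq\pi_n\,(\Sigma_M+o(1))\leq1 .
\]
As $\Sigma_M\to e^{\alpha}$ when $M\to\infty$, we deduce that $\pi_n\to e^{-\alpha}$. Now~(\ref{eqn.frag}) gives $\pr(\Frag(R_n)=H)\to\pr(BP=H)$ for every planar $H$. These limits sum to 1, so we have convergence in total variation.

Next consider leaves. By~(\ref{eqn.leaves}) and Theorem~\ref{thm.ratio}(c), $\E[\ell(R_n)]\sim\rho n$ and $\E[\ell(R_n)^2]\leq(\rho^2+o(1))n^2$. Chebyshev's inequality gives $\ell(R_n)/n\to\rho$ in probability.

Finally consider edges. For fixed $x$ with $\lambda=e^x\in I$, Theorem~\ref{thm.count} gives
\[
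\E[e^{x\,e(R_n)}]=\tau(\ca^g_n)/|\ca^g_n|\leq(\gamma(e^x)/\gamma)^n\,e^{o(n)}.
\]
Also $\log(\gamma(e^x)/\gamma)=\mu x+O(x^2)$ as $x\to0$. Given $\eps>0$, apply Markov's inequality with a small positive $x$ and with a small negative $x$. We find that $\pr(|e(R_n)-\mu n|>\eps n)$ is exponentially small in $n$, which completes the proof.
\end{proofof}

\section{Concluding remarks}\label{sec.concl}

There are thus two different scales for the genus. The growth constant leaves its planar value when $g$ is of order $n/\log n$. The fragment and the densities of edges and leaves keep their planar limits for all $g=o(n)$, because they are not affected by the factor $g^g$. The fragment vanishes whp only when $g/n\to\infty$.

McDiarmid and Saller also consider the class $\mathcal{OE}^h\cap\mathcal{NE}^h$. Lemma~\ref{lem.merge} works with one embedding at a time, and we have not extended it to that class.

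When $g\sim\theta n$ for a constant $\theta>0$, Theorems~\ref{thm.threshold} and~\ref{thm.least} place all limit points of the probability of being connected in the interval $[e^{-\alpha},1)$. We have not shown that there is a single limit point, nor that $e^{-\alpha}$ is excluded. The results of~\cite{bl} on triangulations suggest the following.

\begin{conjecture}\label{conj.linear}
There is a continuous, strictly decreasing function $\rho(\theta)$ on $[0,\infty)$, with $\rho(0)=\rho$, such that $r_n(\cc^h)\to\rho(\theta)$ whenever $n\to\infty$ and $h/n\to\theta$.
\end{conjecture}

If this holds, then by the proof of Theorem~\ref{thm.sublinear} the probability of being connected tends to $\exp(-\sum_kq_k\rho(\theta)^k/k!)$ when $g\sim\theta n$.

\end{document}
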